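\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Ree}{Ree}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbE}{\mathbb{E}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Brauer trees and the EKR property]{Brauer trees and the Erd\H{o}s-Ko-Rado theorem for finite $2$-transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
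We give a short proof of the theorem of Meagher, Spiga and Tiep that no intersecting set in a finite $2$-transitive group is larger than a point stabiliser. The two-colouring of a Brauer tree reduces most of the problem to a congruence on the few character degrees that are smaller than the degree of the action. No counting of derangements and no computer calculation is needed.
\end{abstract}

\maketitle

\section{General results}\label{sec:general}

Erd\H{o}s, Ko and Rado~\cite{EKR} proved that, for $n\geq 2k$, a family of pairwise intersecting $k$-subsets of an $n$-set is never larger than the family of all $k$-subsets through one point. This paper is about the corresponding statement for permutations.

Let the finite group $G$ act transitively on a set $\Omega$. A \emph{derangement} is an element of $G$ without fixed points, and $S\subseteq G$ is \emph{intersecting} if none of the elements $gh^{-1}$, with $g,h\in S$, is a derangement. A point stabiliser is an intersecting set of size $|G|/|\Omega|$. If there is no larger one, $G$ is said to have the \emph{EKR property}. We give a new proof of the following result.

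\begin{theorem}[Meagher, Spiga and Tiep~\cite{MST}]\label{main}
If $G$ is a finite $2$-transitive group on $\Omega$, then the largest intersecting sets in $G$ have exactly $|G|/|\Omega|$ elements.
\end{theorem}

\subsection{Earlier work on intersecting sets of permutations}

For $\Sym(n)$ the bound is due to Frankl and Deza~\cite{FD}, and the extremal sets were determined in~\cite{CK,LM}. Other families of groups were then treated one at a time, mostly with eigenvalue methods; see~\cite{GM}. Later work on $2$-transitive groups in general~\cite{MS,Pa} concerns the structure of the extremal sets and takes Theorem~\ref{main} as its starting point.

The only earlier proof of Theorem~\ref{main} known to us is the one in~\cite{MST}. It passes to the socle and finds the least eigenvalue of a possibly weighted derangement graph for each simple group that occurs. This takes character sums over the derangement classes of the Suzuki, Ree and unitary groups, a trace inequality, an estimate for the proportion of derangements in $\PSL_d(q)$, and the values of the Weil characters of the linear and symplectic groups. A number of smaller groups are checked by computer, and the alternating groups, $\PSL_2(q)$ and $\PSL_3(q)$ are covered by previous Erd\H{o}s-Ko-Rado theorems.

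\subsection{Comments on the proof and structure of the paper}

An intersecting set $S$ gives a non-negative combination $\varphi$ of irreducible characters that vanishes on derangements and has $\varphi(1)=|G|/|S|$. If a prime $p$ does not divide the order of a point stabiliser, then $\varphi$ vanishes on the elements of order divisible by $p$, so it is a combination of projective characters. When the Sylow $p$-subgroups are cyclic, this forces $\varphi$ to give equal weight to the two colour classes of the Brauer tree. A congruence on character degrees then yields $\varphi(1)\geq|\Omega|$.

The resulting criterion, Lemma~\ref{tree}, is the new ingredient. Brauer trees have been used to study characters that vanish or are constant on $p$-singular elements~\cite{MZ,PZ}, but we have not seen them applied to intersecting sets. The groups to which we do not apply the criterion are handled with a sharply transitive set, or with one or two columns of a character table.

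As in~\cite{MST}, we reduce to the socle and use the list of $2$-transitive groups, and therefore the classification of the finite simple groups. We also quote the same two results on characters of small degree~\cite{GT,TZ}, but only for the list of degrees below $|\Omega|-1$. The one additional general tool is the Brauer--Dade theorem.

Section~\ref{sec:characters} contains the general lemmas and Section~\ref{sec:reductions} the reductions. Sections~\ref{sec:suzuki}--\ref{sec:symplectic} apply the lemmas to the remaining simple groups.

\section{Some character theory}\label{sec:characters}

Throughout the paper $G$ acts transitively on $\Omega$ and $n=|\Omega|\geq2$. In this section the action need not be faithful. The first lemma is the standard starting point of Delsarte's method~\cite{De}.

\begin{lemma}\label{phi}
Let $S$ be a non-empty intersecting set in $G$. There is a class function $\varphi=\sum_{\chi\in\Irr(G)}a_\chi\chi$, with all $a_\chi\geq0$ and $a_{1_G}=1$, that vanishes on derangements and has $\varphi(1)=|G|/|S|$.
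\end{lemma}

\begin{proof}
Put $a_\chi=|S|^{-2}\sum_{g,h\in S}\overline{\chi}(gh^{-1})$, so that $a_{1_G}=1$. If $\rho$ is a unitary representation affording $\overline\chi$ and $M=\sum_{g\in S}\rho(g)$, then $|S|^2a_\chi=\Tr(MM^*)\geq 0$. By column orthogonality,
\[
\varphi(x)=\frac{|\mathbf{C}_G(x)|}{|S|^2}\,
\bigl|\{(g,h)\in S\times S\mid gh^{-1}\text{ is conjugate to }x\}\bigr|.
\]
This is $0$ when $x$ is a derangement and $|G|/|S|$ when $x=1$.
\end{proof}

So $G$ has the EKR property provided that $\varphi(1)\geq n$ for every such $\varphi$. We give two ways of proving this inequality. The first is a form of the weighted ratio bound; see~\cite[Section~2.4]{GM}.

\begin{lemma}\label{ratio}
Let $G$ be a normal subgroup of a finite group $K$ acting on $\Omega$ \textup{(}possibly $K=G$\textup{)}. Suppose that a random derangement $x\in G$, with some distribution, satisfies
\[
\bbE\chi(x)\geq-\frac{\chi(1)}{n-1}\qquad\text{for all }\chi\in\Irr(K).
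\]
Then $G$ has the EKR property.
\end{lemma}

\begin{proof}
Let $y$ be the conjugate of $x$ by an independent uniformly random element of $K$. Then $y$ is a derangement in $G$. If $\eta\in\Irr(G)$ and $\chi\in\Irr(K)$ lies over $\eta$, Clifford's theorem gives $\bbE\eta(y)/\eta(1)=\bbE\chi(x)/\chi(1)$. Hence, for $\varphi$ as in Lemma~\ref{phi},
\[
0=\bbE\varphi(y)\geq 1-\sum_{\eta\neq 1_G}\frac{a_\eta\,\eta(1)}{n-1}=1-\frac{\varphi(1)-1}{n-1}.\qedhere
\]
\end{proof}

The second uses a prime $p$ dividing $|G|$. An element is \emph{$p$-singular} if its order is a multiple of $p$. We recall three basic facts on the projective indecomposable characters of $G$ for the prime $p$; see~\cite[Chapters~2 and~3]{Na}. They form a basis of the class functions that vanish on $p$-singular elements. Their degrees are multiples of $p$. The constituents of any one of them lie in a single $p$-block. We also need the following.

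\begin{theorem}[Brauer, Dade; see~\cite{Da} or~{\cite[Chapter~VII]{Fe}}]\label{dade}
Let $G$ have a cyclic Sylow $p$-subgroup $P\neq1$. Put $e=|\mathbf{N}_G(P):\mathbf{C}_G(P)|$, a divisor of $p-1$, and $t=(|P|-1)/e$. The irreducible characters in the principal $p$-block can be listed as $\chi_1,\dots,\chi_e,\xi_1,\dots,\xi_t$, where the $\xi_i$ have equal degrees, in such a way that the following holds. There is a tree with the $e+1$ vertices
\[
\chi_1,\ \dots,\ \chi_e,\ \xi=\xi_1+\dots+\xi_t
\]
such that the projective indecomposable characters of the block are the sums $\alpha+\beta$ of two adjacent vertices.
\end{theorem}

\begin{lemma}\label{tree}
Let $G$ be non-abelian simple, and let $p$ be a prime dividing $n$ but not $|G|/n$. Suppose that a Sylow $p$-subgroup $P$ is cyclic, and put $e=|\mathbf{N}_G(P):\mathbf{C}_G(P)|$. If every $\chi\in\Irr(G)$ with $\chi(1)<n-1$ satisfies
\[
\chi(1)\equiv 0,\ 1\ \text{or}\ -e\pmod p,
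\]
then $G$ has the EKR property.
\end{lemma}

\begin{proof}
Consider the tree of Theorem~\ref{dade}. As $1_G$ is the only linear character of $G$, it is a vertex. Call a vertex \emph{even} or \emph{odd} according to its distance from $1_G$.

We first show that $\alpha(1)\geq n-1$ for every odd vertex $\alpha$. The degrees of adjacent vertices add up to a multiple of $p$, so $\alpha(1)\equiv-1\pmod p$. If $\alpha=\xi$, this reads $t\xi_1(1)\equiv-1\equiv te$, whence $\xi_1(1)\equiv e$. In all cases, then, $\alpha$ has an irreducible constituent of degree congruent to $-1$ or $e$. By Burnside's normal $p$-complement theorem $e\neq1$. Thus $2\leq e\leq p-1$, and neither $-1$ nor $e$ is congruent to $0$, $1$ or $-e$. By hypothesis, this constituent has degree at least $n-1$.

Now let $\varphi$ be as in Lemma~\ref{phi}. Point stabilisers have order prime to $p$, so every $p$-singular element is a derangement. Therefore $\varphi$ is a linear combination of projective indecomposable characters, and its component in the principal block has the form
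\[
\sum_{\text{edges }\alpha\beta}c_{\alpha\beta}(\alpha+\beta)=\sum_{\text{vertices }\alpha}b_\alpha\,\alpha .
\]
Here $b_\alpha=a_\chi$ for each constituent $\chi$ of $\alpha$, so $b_\alpha\geq0$ and $b_{1_G}=1$. Since each edge has one odd end and one even end,
\[
\sum_{\alpha\text{ odd}}b_\alpha=\sum_{\text{edges }\alpha\beta}c_{\alpha\beta}=\sum_{\alpha\text{ even}}b_\alpha\geq1 .
\]
Consequently $\varphi(1)\geq 1+\sum_{\alpha\text{ odd}}b_\alpha\,\alpha(1)\geq n$.
\end{proof}

When only the residues $0$ and $1$ occur, there is no need to know $e$.

\section{Two reductions}\label{sec:reductions}

Both reductions come from a well-known averaging argument, and versions of both appear in~\cite[Section~3]{MST}. A set of $n$ elements of $G$ is \emph{sharply transitive} if no two of them agree at any point. A regular subgroup is an example.

\begin{lemma}\label{subset}
If $G$ contains a sharply transitive set, or a transitive subgroup with the EKR property, then $G$ has the EKR property.
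\end{lemma}

\begin{proof}
Call this set or subgroup $X$. In both cases an intersecting subset of $X$ has at most $|X|/n$ elements. If $S\subseteq G$ is intersecting, then so is every $Sg$, and hence $|X||S|=\sum_{g\in G}|X\cap Sg|\leq|G||X|/n$.
\end{proof}

By a theorem of Burnside, the socle of a finite $2$-transitive group is either regular, or transitive and non-abelian simple. In the second case it is one of the groups in Table~\ref{list}, in its usual action up to an automorphism; see~\cite[Table~7.4]{Ca}. By Lemma~\ref{subset}, Theorem~\ref{main} will follow once these simple groups are shown to have the EKR property. This is the first reduction.

\begin{table}[ht]
\begin{tabular}{ccccc}\hline
Line&Group&Degree $n$&Conditions&Proposition\\\hline
1&$\Alt(n)$&$n$&$n\geq5$&\ref{sharp}\\
2&$\PSL_d(q)$&$(q^d-1)/(q-1)$&$d\geq2$; $q\geq4$ if $d=2$&\ref{sharp}, \ref{linear}\\
3&$\Sp_{2m}(2)$&$2^{m-1}(2^m-1)$&$m\geq3$&\ref{minus}\\
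4&$\Sp_{2m}(2)$&$2^{m-1}(2^m+1)$&$m\geq3$&\ref{plus}\\
5&$\PSU_3(q)$&$q^3+1$&$q\geq3$&\ref{unitary}\\
6&$\Sz(q)$&$q^2+1$&$q=2^{2m+1}\geq8$&\ref{suzuki}\\
7&$\Ree(q)$&$q^3+1$&$q=3^{2m+1}\geq27$&\ref{suzuki}\\
8&$M_n$&$11,12,22,23,24$&&\ref{sharp}, \ref{sporadic}\\
9&$M_{11}$&$12$&&\ref{sporadic}\\
10&$\PSL_2(11)$&$11$&&\ref{sharp}\\
11&$\Alt(7)$&$15$&&\ref{sporadic}\\
12&$\PSL_2(8)$&$28$&&\ref{minus}\\
13&$HS$&$176$&&\ref{sporadic}\\
14&$Co_3$&$276$&&\ref{sporadic}\\\hline
\end{tabular}
\medskip
\caption{Non-abelian socles of finite $2$-transitive groups}\label{list}
\end{table}

The second reduction removes some groups that contain a sharply transitive set.

\begin{proposition}\label{sharp}
The following groups in Table~$\ref{list}$ have the EKR property: those in lines~$1$ and~$10$; those in line~$8$ other than $M_{22}$; and, in line~$2$, the groups $\PSL_d(2)$ and the groups $\PSL_2(q)$ with $q\not\equiv1\pmod4$.
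\end{proposition}

\begin{proof}
There is a regular cyclic subgroup when $n$ is prime, and in $\Alt(n)$ when $n$ is odd. In $\PSL_d(2)$, and in $\PSL_2(q)$ with $q$ even, a Singer cycle is regular. If $q\equiv3\pmod4$, a dihedral subgroup of order $q+1$ of $\PSL_2(q)$ is regular, because the point stabilisers have the coprime order $q(q-1)/2$. This also covers $M_{12}$ and $M_{24}$, which contain $\PSL_2(11)$ and $\PSL_2(23)$ acting on the projective line.

For $\Alt(n)$ with $n$ even, take $\Omega=\mathbb{Z}/n\mathbb{Z}$ and let $\tau$ be the transposition $(0\ 2)$. For $i\in\Omega$ put $\sigma_i(z)=z+i$ if $i$ is even, and $\sigma_i(z)=\tau(z)+i$ if $i$ is odd. Each $\sigma_i$ is an even permutation. Let $i\neq j$. Then $\sigma_i(z)-\sigma_j(z)$ equals $i-j$ if $i-j$ is even, and is odd otherwise. So the $\sigma_i$ form a sharply transitive set. Now apply Lemma~\ref{subset}.
\end{proof}

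\section{Suzuki and Ree groups: lines~$6$ and~$7$ of Table~\ref{list}}\label{sec:suzuki}

Put $r=\sqrt{2q}$ for $G=\Sz(q)$ and $r=\sqrt{3q}$ for $G=\Ree(q)$. We take the following facts from~\cite{Su} and~\cite{Wa}. The group $G$ has a cyclic Hall subgroup of order $q+r+1$, which is the centraliser of each of its non-identity elements. It has index $4$ in its normaliser for $\Sz(q)$, and index $6$ for $\Ree(q)$. Apart from $1$, $n-1$ and multiples of $q+r+1$, the irreducible character degrees are
\begin{align*}
\Sz(q):&\quad r(q-1)/2,\quad (q-1)(q-r+1);\\
\Ree(q):&\quad r(q^2-1)/3,\quad r(q-1)(q-r+1)/6,\quad (q^2-1)(q-r+1).
\end{align*}

\begin{proposition}\label{suzuki}
The groups in lines~$6$ and~$7$ of Table~$\ref{list}$ have the EKR property.
\end{proposition}

\begin{proof}
Let $p$ be a prime dividing $q+r+1$. This number divides $n$ and is the order of a Hall subgroup, so $p$ does not divide $|G|/n$. The Sylow $p$-subgroups are cyclic, with $e=4$ and $e=6$ respectively. Modulo $p$ we have $r\equiv-(q+1)$ and $q-r+1\equiv2(q+1)\equiv-2r$.

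For $\Sz(q)$, we have $q^2+1=(q+r+1)(q-r+1)\equiv0$. So $r(q-1)\equiv1-q^2\equiv2$, and the two displayed degrees are congruent to $1$ and $-4$.

For $\Ree(q)$, we have $q^2-q+1=(q+r+1)(q-r+1)\equiv0$. So $r(q^2-1)\equiv-r^2(q-1)=-3q(q-1)\equiv3$, and the three displayed degrees are congruent to $1$, $1$ and $-6$.

In both cases Lemma~\ref{tree} applies.
\end{proof}

\section{Sporadic actions: lines~$8$, $9$, $11$, $13$ and~$14$ of Table~\ref{list}}\label{sec:sporadic}

\begin{proposition}\label{sporadic}
The group $M_{22}$ and the groups in lines~$9$, $11$, $13$ and~$14$ of Table~$\ref{list}$ have the EKR property.
\end{proposition}

\begin{proof}
The data are read from~\cite{ATLAS}. In each row below, $p$ divides $n$, $p^2$ does not divide $|G|$, and the degrees are congruent to $0$ or $1$ modulo $p$. So Lemma~\ref{tree} applies.
\[
\begin{array}{cccl}\hline
G&n&p&\text{Degrees less than }n-1\\\hline
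\Alt(7)&15&5&1,\ 6,\ 10\\
M_{22}&22&11&1\\
HS&176&11&1,\ 22,\ 77,\ 154\\
Co_3&276&23&1,\ 23,\ 253\\\hline
\end{array}
\]
For $M_{11}$ on $12$ points, let $x$ have order $4$. It is a derangement, since the stabiliser $\PSL_2(11)$ has no element of this order. The irreducible characters of degrees $11$ and $55$ take the value $-1$ at $x$, and the others are non-negative there. So Lemma~\ref{ratio} applies.
\end{proof}

\section{Unitary groups: line~$5$ of Table~\ref{list}}\label{sec:unitary}

Here $\Omega$ is the set of the $q^3+1$ isotropic points of the unitary space $\bbF_{q^2}^3$. The preimage in $\SU_3(q)$ of an intersecting set of $\PSU_3(q)$ is intersecting, so we may take $G=\SU_3(q)$. We use Lemma~\ref{ratio} with $K=\GU_3(q)$, which avoids any case distinction on $\gcd(3,q+1)$.

Let $A$ be the subgroup of order $q+1$ of $\bbF_{q^2}^\times$. For $a\in A\setminus\{\pm1\}$, let $x_a=\mathrm{diag}(1,a,a^{-1})$ with respect to an orthonormal basis. Its eigenvalues are distinct, so it fixes only the three coordinate points, and these are not isotropic. Next, identifying the space with $\bbF_{q^6}$, let $C\leq G$ be a cyclic group of order $q^2-q+1$ acting by field multiplications. A non-scalar $c\in C$ has no eigenvalue in $\bbF_{q^2}$. Thus $x_a$ and $c$ are derangements.

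Table~\ref{GU} gives the values at these elements of all the irreducible characters of $\GU_3(q)$. It is taken from~\cite{En}; see also~\cite[Section~2.1]{Or}. The symbols $\lambda,\lambda_i$ denote non-principal linear characters of $A$, and the $\theta_i$ denote non-principal linear characters of $C$, all depending on $\chi$.

\begin{table}[ht]
\begin{tabular}{cccc}\hline
Row&$\chi(1)$&$\chi(x_a)$&$\chi(c)$\\\hline
1&$1$&$1$&$1$\\
2&$q^3$&$-1$&$-1$\\
3&$q^2-q$&$2$&$-1$\\
4&$q^2-q+1$&$1+\lambda(a)+\lambda(a^{-1})$&$0$\\
5&$q(q^2-q+1)$&$-1-\lambda(a)-\lambda(a^{-1})$&$0$\\
6&$(q-1)(q^2-q+1)$&$-\lambda_1(a)-\dots-\lambda_6(a)$&$0$\\
7&$q^3+1$&$0$&$0$\\
8&$(q+1)(q^2-1)$&$0$&$-\theta_1(c)-\theta_2(c)-\theta_3(c)$\\\hline
\end{tabular}
\medskip
\caption{Two columns of the character table of $\GU_3(q)$}\label{GU}
\end{table}

\begin{proposition}\label{unitary}
The groups in line~$5$ of Table~$\ref{list}$ have the EKR property.
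\end{proposition}

\begin{proof}
Put $w=(q^2-q+1)/(3q^2)$. With probability $w$ let $x$ be a uniformly chosen $x_a$, and otherwise let $x$ be a uniformly chosen non-scalar element of $C$. (The weighting in~\cite[Section~7]{MST} has the same proportions, but is spread over all the derangements.)

A non-principal linear character of an abelian group has sum $0$ or $-|Z|$ over the complement of a subgroup $Z$. Hence $\bbE\chi(x)\geq0$ in rows 1, 6, 7 and 8. For the same reason, the average $s$ of $1+\lambda(a)+\lambda(a^{-1})$ satisfies
\[
1\geq s\geq1-\frac{4}{q-1}\geq-\frac3q,
\]
where the last step uses $q\geq3$. In rows 2, 3, 4 and 5 the values of $\bbE\chi(x)$ are, respectively,
\[
-1,\qquad 3w-1=-\frac{q^2-q}{q^3},\qquad ws\geq-\frac{q^2-q+1}{q^3},\qquad -ws\geq-\frac{q(q^2-q+1)}{3q^3}.
\]
Each is at least $-\chi(1)/q^3$, so Lemma~\ref{ratio} applies.
\end{proof}

\section{Linear groups: line~$2$ of Table~\ref{list}}\label{sec:linear}

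By Zsigmondy's theorem~\cite{Zs}, if $d\geq3$ and $(d,q)\neq(6,2)$, then $q^d-1$ has a \emph{primitive prime divisor}, that is, one dividing no $q^i-1$ with $1\leq i<d$.

\begin{proposition}\label{linear}
The groups in line~$2$ of Table~$\ref{list}$ have the EKR property.
\end{proposition}

\begin{proof}
Proposition~\ref{sharp} leaves two cases, and we apply Lemma~\ref{tree} to both.

Suppose that $d=2$ and $q\equiv1\pmod4$. Let $p$ be a prime dividing the odd number $(q+1)/2$. It does not divide $|G|/n=q(q-1)/2$. A Sylow $p$-subgroup is cyclic and its normaliser is dihedral of order $q+1$, so $e=2$. The character degrees less than $q$ are $1$, $(q+1)/2$ and $q-1$; see~\cite[\S38]{Do}. They are congruent to $1$, $0$ and $-2$.

Suppose that $d\geq3$ and $q\geq3$. Let $p$ be a primitive prime divisor of $q^d-1$. It divides $n$ but not $|G|/n$, since the latter divides $q^{d(d-1)/2}\prod_{i=1}^{d-1}(q^i-1)$. A Singer cycle of $\GL_d(q)$ contains a Sylow $p$-subgroup, so the Sylow $p$-subgroups of $G$ are cyclic. By~\cite[Theorem~1.1]{TZ}, every non-principal irreducible character of $G$ has degree at least $(q^d-q)/(q-1)=n-1$, except possibly when $(d,q)$ is $(3,4)$ or $(4,3)$. For these two groups, the only degree strictly between $1$ and $n-1$ is the degree $26$ of $\PSL_4(3)$; see~\cite{ATLAS}. There $p=5$, and $26\equiv1\pmod5$.
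\end{proof}

\section{Symplectic groups: lines~$3$, $4$ and~$12$ of Table~\ref{list}}\label{sec:symplectic}

Put $q=2^m$. The group $\Sp_{2m}(2)$ has two orbits on the quadratic forms that polarise to its symplectic form. The $q(q-1)/2$ forms of minus type, each with $q(q-1)/2$ zeros, give line~3. The $q(q+1)/2$ forms of plus type give line~4.

\begin{proposition}\label{minus}
The groups in lines~$3$ and~$12$ of Table~$\ref{list}$ have the EKR property.
\end{proposition}

\begin{proof}
First let $L=\SL_2(q)$ act transitively on $n=q(q-1)/2$ points; line~12 is the case $q=8$. Let $x=\mathrm{diag}(a,a^{-1})$, with $a$ uniform in $\bbF_q^\times\setminus\{1\}$. The stabilisers have order $2(q+1)$, prime to $q-1$, so $x$ is a derangement. The irreducible characters of $L$ have degrees $1$, $q$, $q-1$ and $q+1$. Their values at $x$ are respectively $1$, $1$, $0$ and $\lambda(a)+\lambda(a^{-1})$, where $\lambda$ is a non-principal linear character of $\bbF_q^\times$; see~\cite[\S38]{Do}. The last of these has average
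\[
-\frac{2}{q-2}=-\frac{q+1}{n-1},
\]
so $L$ has the EKR property by Lemma~\ref{ratio}.

By Lemma~\ref{subset}, it remains to recall why the group in line~3 has a transitive subgroup $\SL_2(q)$. View $\bbF_{q^2}$ as a plane over $\bbF_q$ with the quadratic form $Q(v)=v^{q+1}$. The isometry group of its polar form is $L=\SL_2(q)$. Composing with the trace $\Tr\colon\bbF_q\to\bbF_2$ embeds $L$ in $\Sp_{2m}(2)$. The form $\Tr\circ\, Q$ has $1+(q+1)(q/2-1)=q(q-1)/2$ zeros, so it has minus type. An element of $L$ preserving it also preserves $Q$, because the values $\Tr(Q(bv))=\Tr(b^2Q(v))$, for $b\in\bbF_q$, determine $Q(v)$. Since $|\mathrm{O}_2^-(q)|=2(q+1)$, the $L$-orbit of $\Tr\circ\, Q$ has at least $|L|/(2q+2)=n$ elements.
\end{proof}

On the forms of plus type this subgroup does not have the EKR property~\cite[Section~3]{LPSX}, and we return to Lemma~\ref{tree}.

\begin{proposition}\label{plus}
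The groups in line~$4$ of Table~$\ref{list}$ have the EKR property.
\end{proposition}

\begin{proof}
Let $m\geq4$, and let $p$ be a primitive prime divisor of $2^{2m}-1$. Then $p>3$, and the $p$-part of $|G|=2^{m^2}\prod_{i=1}^m(2^{2i}-1)$ equals that of $q+1$. So $p$ divides $n=q(q+1)/2$ but not $|G|/n$. The Sylow $p$-subgroups are cyclic, since the subgroup $\SL_2(q)$ has an element of order $q+1$. By~\cite[Theorem~1.1 and Table~1]{GT}, or by~\cite{ATLAS} when $m=4$, the character degrees less than $n-1=(q-1)(q+2)/2$ are
\[
1,\qquad\frac{(q-1)(q-2)}6,\qquad\frac{(q+1)(q+2)}6,\qquad\frac{(q+1)(q-1)}3,\qquad\frac{(q+1)(q-2)}2.
\]
As $q\equiv-1\pmod p$, they are congruent to $1,1,0,0,0$, and Lemma~\ref{tree} applies.

For $m=3$ we have $n=36$. An element $x$ of order $9$ is a derangement, because the stabiliser is $\mathrm{O}_6^+(2)\cong\Sym(8)$. By~\cite{ATLAS}, the irreducible characters take only the values $0$ and $\pm1$ at $x$, and those with value $-1$ have degree $35$, $56$ or $512$. So Lemma~\ref{ratio} applies.
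\end{proof}

Every line of Table~\ref{list} has now been covered, and Theorem~\ref{main} follows.

\end{document}
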